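\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}

\begin{document}

\title{A short proof of the Li-Yau inequality and volume doubling\\ under $CD(0,n)$ on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
M\"unch proved that on finite graphs satisfying $CD(0,n)$, the modified heat equation $\partial_t u=\Delta u+\Gamma u$ obeys the Li-Yau inequality $-\Delta u_t\leq \frac n{2t}$, and that reversible such graphs are volume doubling. We give a short and self-contained proof of both theorems. One completed square yields the gradient estimate, the Li-Yau inequality, and a bound on $-\Delta u_t$ which is integrable at $t=0$. With the last bound, volume doubling follows without any use of the linear heat semigroup, for a larger range of radii and with a smaller constant.
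\end{abstract}

\tableofcontents

\section{Introduction}

Li and Yau \cite{LY} showed that on a complete $n$-dimensional manifold of non-negative Ricci curvature, the logarithm $u$ of a positive solution to the heat equation satisfies
\[
-\Delta u_t\leq \frac n{2t}.
\]
Their proof uses the chain rule, which fails on graphs, and the first discrete versions therefore assumed non-linear variants of the Bakry-\'Emery condition \cite{BHLLMY,HLLY,Mu18}.

M\"unch \cite{Mu19} kept the classical condition $CD(0,n)$ and worked with the modified heat equation
\begin{equation}\label{eq:heat}
\partial_t u_t=\Delta u_t+\Gamma u_t .
\end{equation}
He proved the Li-Yau inequality for its solutions on finite graphs and deduced volume doubling. Russ and Pajot \cite{RP} carried his argument over to infinite graphs of bounded geometry. Doubling is now also known under $CD(0,\infty)$ in several settings. Blachar, Pajot and Salez \cite{BPS} reduced the edge-regular case to $CD(0,n)$. Guo, Huang and Huang \cite{GHH} treated unweighted graphs of bounded degree by adapting M\"unch's argument. Ding, Liu and Zhou \cite{DLZ} treated uniformly elliptic chains whose reversible measure is bounded above and below, by combining \eqref{eq:heat} with a log-Harnack inequality and entropy estimates. We only consider the setting of \cite{Mu19}.

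The proof in \cite{Mu19} uses one maximum principle argument for the gradient estimate and another for the Li-Yau inequality. Since $\frac n{2t}$ is not integrable at zero, the resulting Harnack inequality cannot reach back to the initial value, and small times need a separate theory. There, $e^{\alpha u_t}$ is compared with the linear heat semigroup, the displacement of that semigroup is bounded by an estimate from \cite{LL}, and the two regimes are joined at an optimized intermediate time. A semigroup comparison and a displacement bound are also used in \cite{GHH}.

We replace the two maximum principle arguments and the entire small time theory by one observation. If $\Gamma u_0\leq A$, then for every $b\geq 0$,
\[
t(t+2b)\,\Delta u_t+b^2\,(A-\Gamma u_t)+\frac{nt}2
\]
is a supersolution of the linearized equation, because $CD(0,n)$ bounds its defect from below by a square. The choice $b=0$ is the Li-Yau inequality, $b\to\infty$ is the gradient estimate, and an intermediate $b$ gives the integrable bound $-\Delta u_t\leq\sqrt{nA/(2t)}$ (see Theorem~\ref{thm:LiYau}). The Harnack inequality can then start at time zero (see Theorem~\ref{thm:Harnack}), and volume doubling follows by applying it once (see Theorem~\ref{thm:doubling}). These theorems contain \cite[Theorems~3.1 and~4.1]{Mu19}. From the literature, we only use the basic theory of ordinary differential equations.

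Several ideas are taken from \cite{Mu19}: the equation \eqref{eq:heat}, the observation that a small gradient makes its linearization a Markov generator, the monotonicity of the $\ell_1$-norm in Lemma~\ref{lem:mass}, which we reprove, and the use of a truncated distance function as initial value. Completing a square with time dependent weights is a familiar way to Li-Yau inequalities for diffusions, see \cite{BL,BG}. The integrable bound is a non-linear counterpart of the estimate from \cite{LL} mentioned above.

\subsection{Setup and notation}

We follow the conventions of \cite{Mu19}. A finite graph $G=(V,q)$ is a finite set $V$ with jump rates $q:V^2\to[0,\infty)$ which vanish on the diagonal, but not identically. We put
\[
q_{\min}:=\min\{q(x,y):q(x,y)>0\},\qquad D:=\max_x\sum_y q(x,y).
\]
Two vertices are adjacent, $x\sim y$, if $q(x,y)+q(y,x)>0$. The associated path distance is $d$, and $B_r(x)$ is the closed ball of radius $r$. For $f,g\in\R^V$, let
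\begin{align*}
\Delta f(x)&:=\sum_y q(x,y)(f(y)-f(x)),\\
2\Gamma(f,g)(x)&:=\sum_y q(x,y)(f(y)-f(x))(g(y)-g(x)),
\end{align*}
and let $\Gamma f:=\Gamma(f,f)$ and $2\Gamma_2f:=\Delta\Gamma f-2\Gamma(f,\Delta f)$. For $0<n<\infty$, the condition $CD(0,n)$ of Bakry and \'Emery \cite{BE} requires $\Gamma_2f\geq\frac1n(\Delta f)^2$ for all $f$. Keeping a single term of the sum defining $\Gamma f$ gives
\begin{equation}\label{eq:edge}
\Gamma f(x)\geq\frac{q_{\min}}2\,(f(y)-f(x))^2\qquad\text{whenever }q(x,y)>0 .
\end{equation}

The graph is reversible if $m(x)q(x,y)=m(y)q(y,x)$ for some $m:V\to(0,\infty)$, which we regard as a measure. In this case \eqref{eq:edge} holds for all $x\sim y$. Moreover, summation by parts gives $\sum_x m(x)\Gamma_2f(x)=\sum_x m(x)(\Delta f(x))^2$, so a reversible graph can satisfy $CD(0,n)$ only if $n\geq1$.

\subsection{Facts on ordinary differential equations}

The right hand side of \eqref{eq:heat} is a polynomial on $\R^V$. Hence every $u_0$ determines a unique smooth solution $u_t$ on a maximal interval $[0,T^*)$, and this solution is unbounded if $T^*<\infty$. For fixed $t<T^*$, solutions with nearby initial values exist up to time $t$ and depend continuously on the initial value. Below, $u_t$ always denotes a solution of \eqref{eq:heat}.

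\begin{lemma}[Minimum principle]\label{lem:min}
Let $(F_t)_{t\in[0,T]}$ be a $C^1$ curve in $\R^V$ with $F_0\geq0$. Suppose $\partial_tF_t(x)\geq0$ whenever $x$ minimizes $F_t$. Then $F_t\geq0$ for all $t\in[0,T]$.
\end{lemma}

\begin{proof}
Let $\eps>0$, and let $(x,t)$ minimize $F_t(x)+\eps t$ over $V\times[0,T]$. The time derivative at this point is at least $\eps$, which forces $t=0$. So the minimum is non-negative, and we let $\eps\to0$.
\end{proof}

\section{The modified heat equation}

This section contains two computations for \eqref{eq:heat}. Neither of them involves a curvature assumption.

\subsection{Linearization}

The linearization of $\Delta+\Gamma$ at $u_t$ is the operator $\LL_tf:=\Delta f+2\Gamma(u_t,f)$, that is,
\[
\LL_tf(x)=\sum_y q(x,y)\big(1+u_t(y)-u_t(x)\big)(f(y)-f(x)).
\]
If $\Gamma u_t\leq q_{\min}/2$, then its jump rates are non-negative by \eqref{eq:edge}, so $\LL_tf(x)\geq0$ whenever $x$ minimizes $f$.

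Omitting the index $t$, we have $\partial_t\Delta u=\Delta\Delta u+\Delta\Gamma u$ and $\partial_t\Gamma u=2\Gamma(u,\Delta u)+2\Gamma(u,\Gamma u)$. Subtracting $\LL\Delta u$ and $\LL\Gamma u$ respectively, we find
\begin{equation}\label{eq:Bochner}
(\partial_t-\LL)\Delta u=2\Gamma_2u,\qquad(\partial_t-\LL)\Gamma u=-2\Gamma_2u .
\end{equation}

\subsection{Monotonicity of the $\ell_1$-norm}

The next lemma is the part of \cite[Theorem~2.4]{Mu19} that we need.

\begin{lemma}[$\ell_1$-monotonicity]\label{lem:mass}
Let $G=(V,q)$ be a finite graph with reversible measure $m$. Suppose $\Gamma u_t\leq q_{\min}/2$ for all $t$. Then $\sum_x m(x)3^{u_t(x)}$ is non-increasing in $t$.
\end{lemma}

\begin{proof}
With $\delta=u_t(y)-u_t(x)$, the derivative is
\[
\frac{\log3}2\sum_{x,y}m(x)q(x,y)\,3^{u_t(x)}\,\delta\,(2+\delta).
\]
Label the ends of an edge so that $\delta\geq0$. Then $\delta\leq1$ by \eqref{eq:edge}, and the two terms of the sum belonging to this edge add up to
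\[
m(x)q(x,y)\,3^{u_t(x)}\,\delta\,\big(2+\delta-3^\delta(2-\delta)\big).
\]
This is non-positive, since $\log\frac{2+\delta}{2-\delta}$ is convex on $[0,1]$ and equals $\delta\log3$ at both endpoints.
\end{proof}

\section{Li-Yau and Harnack inequalities}

\subsection{Li-Yau inequality}

Taking $A=q_{\min}/2$ in the following theorem and keeping the first entry of the minimum gives the Li-Yau inequality \cite[Theorem~3.1]{Mu19}. Reversibility is not assumed.

\begin{theorem}[Li-Yau inequality]\label{thm:LiYau}
Let $G=(V,q)$ be a finite graph satisfying $CD(0,n)$. Suppose $\Gamma u_0\leq A$, where $0<A\leq q_{\min}/2$. Then $u_t$ exists for all $t\geq0$, and for $t>0$,
\begin{equation}\label{eq:LiYau}
\Gamma u_t\leq A\qquad\text{and}\qquad
\Gamma u_t-\partial_tu_t=-\Delta u_t\leq\psi(t):=\min\left\{\frac n{2t},\sqrt{\frac{nA}{2t}}\right\}.
\end{equation}
\end{theorem}

\begin{proof}
We first prove \eqref{eq:LiYau} on $(0,T]$ under the assumption that $\Gamma u_t\leq q_{\min}/2$ on $[0,T]$. For $b\geq0$, let
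\[
F_t:=t(t+2b)\,\Delta u_t+b^2\,(A-\Gamma u_t)+\frac{nt}2 .
\]
By \eqref{eq:Bochner} and $CD(0,n)$,
\[
(\partial_t-\LL_t)F_t=2(t+b)^2\,\Gamma_2u_t+2(t+b)\,\Delta u_t+\frac n2
\geq\frac2n\left((t+b)\,\Delta u_t+\frac n2\right)^2\geq0 .
\]
Thus $\partial_tF_t\geq\LL_tF_t\geq0$ at every minimizer of $F_t$. As $F_0\geq0$, Lemma~\ref{lem:min} gives $F_t\geq0$ for every $b\geq 0$.

Dividing by $b^2$ and letting $b\to\infty$ gives $\Gamma u_t\leq A$. Taking $b=0$ gives $-\Delta u_t\leq\frac n{2t}$. At a vertex where $\Delta u_t<0$, taking $b=-t\Delta u_t/A$ gives
\[
0\leq F_t\leq2bt\,\Delta u_t+b^2A+\frac{nt}2=\frac{nt}2-\frac{t^2}A(\Delta u_t)^2 ,
\]
which is the remaining bound in \eqref{eq:LiYau}.

We now remove the assumption. If $A<q_{\min}/2$, then $\|\Gamma u_t\|_\infty$ never reaches $q_{\min}/2$, since at the first such time it would be at most $A$ by the above. So \eqref{eq:LiYau} holds on $(0,T^*)$. The same follows for $A=q_{\min}/2$ by applying this to $\lambda u_0$ and $\lambda^2A$ and letting $\lambda\uparrow1$. Finally, \eqref{eq:edge} and $\Gamma u_t\leq A$ give $|\partial_tu_t|\leq D+A$, so $T^*=\infty$.
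\end{proof}

\subsection{Harnack inequality}

We integrate \eqref{eq:LiYau} along a path in space-time as in \cite{LY}. After interpolating $u_t$ linearly along the edges, the classical computation applies directly. The point of the statement is that $T_1=0$ is allowed.

\begin{theorem}[Harnack inequality]\label{thm:Harnack}
In the setting of Theorem~\ref{thm:LiYau}, suppose that $G$ is reversible. Then for $0\leq T_1<T_2$ and $x,y\in V$ with $d(x,y)<\infty$,
\[
u_{T_1}(x)-u_{T_2}(y)\leq\int_{T_1}^{T_2}\psi(t)\,dt+\frac{d(x,y)^2}{2q_{\min}(T_2-T_1)} .
\]
\end{theorem}

\begin{proof}
For $x=y$, we integrate $\partial_tu_t\geq-\psi(t)$. For $x\sim y$, let $h:=T_2-T_1$ and
\[
g(t):=\frac{T_2-t}h\,u_t(x)+\frac{t-T_1}h\,u_t(y),\qquad\delta(t):=u_t(y)-u_t(x).
\]
By \eqref{eq:LiYau} and \eqref{eq:edge}, we have $\partial_tu_t\geq-\psi+q_{\min}\delta^2/2$ at both $x$ and $y$. Therefore,
\[
g'\geq-\psi+\frac{q_{\min}}2\,\delta^2+\frac\delta h\geq-\psi-\frac1{2q_{\min}h^2},
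\]
and integration over $[T_1,T_2]$ proves the claim. In general, we add up these estimates along a shortest path from $x$ to $y$, spending time $(T_2-T_1)/d(x,y)$ on each edge.
\end{proof}

The two entries of the minimum defining $\psi$ cross at $t=\frac n{2A}$, and so
\begin{equation}\label{eq:integral}
\int_0^T\psi(t)\,dt=n+\frac n2\log\frac{2AT}n\qquad\text{for }T\geq\frac n{2A}.
\end{equation}

\section{Application to volume doubling}

We start the flow from a cone supported in $B_r(x)$. By the Harnack inequality, the solution is later large on all of $B_{2r}(x)$, while the $\ell_1$-norm of $3^{u_t}-1$ has not increased.

\begin{theorem}[Volume doubling]\label{thm:doubling}
Let $G=(V,q)$ be a finite graph with reversible measure $m$ satisfying $CD(0,n)$. Then for all $x\in V$ and $r\geq4nD/q_{\min}$,
\[
\frac{m(B_{2r}(x))}{m(B_r(x))}\leq\left(100\,\frac D{q_{\min}}\right)^{1.1\,n}.
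\]
In particular, for $r\geq4n^2D/q_{\min}$, this ratio is at most $\big(9n\sqrt{D/q_{\min}}\big)^{3n}$.
\end{theorem}

\begin{proof}
We write $\theta:=D/q_{\min}\geq1$ and recall that $n\geq1$. Let
\[
H:=4n\sqrt\theta,\qquad u_0:=H\left(1-\frac{d(x,\cdot)}r\right)_+,\qquad A:=\frac{DH^2}{2r^2},\qquad T:=\frac{4r^2}{nq_{\min}} .
\]
Then $\Gamma u_0\leq A\leq q_{\min}/2$ as $r\geq4n\theta$, so Theorem~\ref{thm:LiYau} applies. Since $2AT/n=64\theta^2\geq 1$, Theorem~\ref{thm:Harnack} on $[0,T]$ and \eqref{eq:integral} give
\[
u_T\geq H-Q\quad\text{on }B_{2r}(x),\qquad\text{where }Q:=n\left(\frac32+\log(8\theta)\right).
\]
Moreover, $u_T\geq0$ everywhere by Lemma~\ref{lem:min}, because $\Delta u_t+\Gamma u_t\geq0$ at a minimizer of $u_t$. Hence by Lemma~\ref{lem:mass},
\[
\big(3^{H-Q}-1\big)\,m(B_{2r}(x))\leq\sum_y m(y)\big(3^{u_T(y)}-1\big)\leq\sum_y m(y)\big(3^{u_0(y)}-1\big)\leq3^H\,m(B_r(x)).
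\]
From $\log8<2.1$ and $\log\theta\leq4(\sqrt\theta-1)$, we get $H-Q\geq0.4$. Thus $3^{H-Q}\geq\frac32$, that is, $3^{H-Q}-1\geq3^{H-Q-1}$. We conclude that
\[
\frac{m(B_{2r}(x))}{m(B_r(x))}\leq3^{Q+1}\leq3^{Q+n}=\big(8e^{5/2}\theta\big)^{n\log3}\leq(100\,\theta)^{1.1\,n}.
\]
The last assertion follows from $n\geq1$ and $(100\,\theta)^{1.1}\leq729\,\theta^{3/2}\leq(9n\sqrt\theta)^3$.
\end{proof}

\begin{remark}
The last assertion of Theorem~\ref{thm:doubling} is exactly \cite[Theorem~4.1]{Mu19}. The first assertion gains a factor $n$ in the range of radii and removes the factor $n^{3n}$ from the constant. The non-existence of expander families satisfying $CD(0,n)$ follows from it as in \cite[Corollary~4.2]{Mu19}.
\end{remark}

\end{document}
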